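\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\V}{{\rm V}}
\newcommand{\lot}{\otimes^{\mathsf L}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{fact}[subsection]{Fact}
\numberwithin{equation}{subsection}

\begin{document}

\title[Testing the complete intersection property along arcs]{Testing the complete intersection property along arcs}
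\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briggs, Grifo and Pollitz proved that an equipresented local ring is a complete intersection exactly when its finite length modules are proxy small, and that artinian hypersurface quotients suffice as test modules if the residue field is infinite. We give a short proof based on one long exact sequence and prime avoidance. It uses no support varieties, no dg algebras, and no earlier homotopical characterization of complete intersections. The argument proves the statement about finite length modules for all local rings. An example shows that the statement about hypersurface quotients does not hold for all local rings.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Auslander, Buchsbaum and Serre \cite{AB,Serre}, the regular local rings are those over which all finitely generated modules are small objects of the derived category. Dwyer, Greenlees and Iyengar \cite{DGI} studied a weaker condition, \emph{proxy smallness}, which asks only that an object generate a small one with the same support. They suggested that conditions of this kind should single out complete intersections. Pollitz \cite{Pol} confirmed this: a local ring is a complete intersection if all complexes with finitely generated homology are proxy small. Briggs, Iyengar, Letz and Pollitz \cite{BILP} gave a second proof through Hochschild cohomology.

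Both proofs test the ring against complexes. Briggs, Grifo and Pollitz \cite{BGP} asked whether modules are enough, and showed that they are for \emph{equipresented} rings. These are the local rings $R$ with a minimal Cohen presentation $\widehat R=Q/I$ in which all minimal generators of $I$ have the same order. We give a simpler proof of their theorem, and it removes that hypothesis from the first three conditions.

\begin{introthm}[see Corollary \ref{c:main}]\label{t:intro}
The following conditions on a commutative noetherian local ring $R$ are equivalent:
\begin{enumerate}
\item $R$ is a complete intersection;
\item all finitely generated $R$-modules are proxy small;
\item all $R$-modules of finite length are proxy small.
\end{enumerate}
When $R$ is equipresented and has infinite residue field, one can add:
\begin{enumerate}
\setcounter{enumi}{3}
\item all artinian hypersurface quotients of $R$ are proxy small over $R$.
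\end{enumerate}
\end{introthm}

We also reprove the version in \cite{BGP} for rings with large enough cohomological support (Corollary \ref{c:large}). As a consequence of Theorem \ref{t:intro}, a question of Gheibi, Jorgensen and Takahashi \cite{GJT} has a positive answer (Corollary \ref{c:qpd}); partial answers appear in \cite{BGP,CHY}. To our knowledge, (2)$\Rightarrow$(1) was open for general local rings. It was expected in \cite{BGP} that (4)$\Rightarrow$(1) would also hold without the equipresented hypothesis, but Example \ref{e:counter} shows that it does not.

The proof in \cite{BGP} rests on the theory of cohomological support over Koszul dg algebras \cite{Pol,Pol2}. It needs the description of supports by intermediate hypersurfaces, and the theorem of \cite{Pol} that only complete intersections have trivial support. The supports of the test modules are then computed with Tate resolutions, and finite residue fields are handled by a separate base change argument.

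None of these steps is used here. We pass from $Q$ to $\widehat R$ one equation at a time, keeping the projective dimension of $\widehat R$ finite. Given $f_1,\dots,f_{i-1}\in I$, map $Q/(f_1,\dots,f_{i-1})$ to a discrete valuation ring $V$ with $IV\neq0$, and let $f_i\in I$ generate $IV$. Then $V/f_iV$ is an $R$-module. If it is proxy small, a long exact sequence shows that the projective dimension stays finite modulo $f_i$. After $\height I$ steps, what remains of $I$ consists of zerodivisors and has finite projective dimension, so it is zero. Apart from textbook commutative algebra, this needs only the Hopkins--Neeman theorem, to restate the definition of proxy smallness. For the known implication (1)$\Rightarrow$(2) we also quote a result of Letz on completion.

Several ingredients come from earlier work. The degree two operator in the long exact sequence is that of Gulliksen and Eisenbud \cite{G,Eis}, and it is a well-known obstruction to lifting modules \cite{ADS,KS}. The idea of propagating its nilpotence through a thick subcategory to prove smallness comes from \cite{Pol} and \cite[Sections 2 and 3]{BILP}. The hypersurface quotients used for (4) are of the kind constructed in \cite{BGP}. What we add is the choice of each $V$ inside the locus of the preceding equations, which makes the test module liftable, together with the observation that $\height I$ steps suffice.

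Section \ref{s:proxy} contains background, and Section \ref{s:change} proves the lemma on change of rings. The test modules are constructed and Theorem \ref{t:intro} is proved in Section \ref{s:main}. Section \ref{s:examples} contains examples.

\section{Proxy small objects}\label{s:proxy}

All rings are commutative and noetherian. For an object $X$ of the derived category $\D(R)$, write $\thick_R X$ for the smallest triangulated subcategory that contains $X$ and is closed under direct summands. If $R$ is local, $K^R$ denotes the Koszul complex on a generating set of its maximal ideal.

\begin{definition}
The objects of $\thick_R R$, that is, the perfect complexes, are called \emph{small}. A finitely generated $R$-module $M$ is \emph{proxy small} if some small object of $\thick_R M$ has the same support as $M$.
\end{definition}

\begin{fact}\label{f:HN}
Hopkins and Neeman \cite{H,N} proved that if $F$ and $G$ are small and $\Supp G\subseteq\Supp F$, then $G\in\thick_R F$. So, given any finite sequence of elements defining the closed set $\Supp M$, the module $M$ is proxy small if and only if $\thick_RM$ contains the Koszul complex on that sequence. For $R$ local and $M\neq0$ of finite length, the condition is $K^R\in\thick_RM$.
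\end{fact}

\begin{fact}\label{f:completion}
Let $R$ be local. If $M$ is proxy small over $R$, then applying $\widehat R\otimes_R-$ shows that $\widehat M$ is proxy small over $\widehat R$. The converse, used only for (1)$\Rightarrow$(2), follows from Fact \ref{f:HN} and a theorem of Letz \cite[Section 2]{Letz}: for complexes $X,Y$ with finitely generated total homology, $Y\in\thick_RX$ if and only if $\widehat R\otimes_RY\in\thick_{\widehat R}(\widehat R\otimes_RX)$.
\end{fact}

The next lemma is a special case of \cite[Theorem 9.1]{DGI}. For modules it has a quick proof; compare \cite[Corollary 3.8]{GJT}.

\begin{lemma}\label{l:ascent}
Let $R$ be the quotient of a local ring $P$ by a regular sequence. A finitely generated $R$-module $M$ that is proxy small over $P$ is proxy small over $R$.
\end{lemma}

\begin{proof}
The Koszul resolution of $R$ shows that $R\lot_PM$ has finitely many nonzero homology modules, each a finite direct sum of copies of $M$. By truncation, it lies in $\thick_RM$. If $F\in\thick_PM$ is small with the same support as $M$, then $R\lot_PF$ is small over $R$, has the same support as $M$, and lies in $\thick_R(R\lot_PM)\subseteq\thick_RM$.
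\end{proof}

\section{Change of rings}\label{s:change}

The following lemma is the inductive step of the main proof.

\begin{lemma}\label{l:key}
Let $P\to R$ be a surjection of local rings with $\pd_PR<\infty$, and let $N$ be a finitely generated $P$-module. Let $f\in\ker(P\to R)$ be a nonzerodivisor on both $P$ and $N$. Suppose that $M=N/fN$ is a nonzero $R$-module of finite length. If $M$ is proxy small over $R$, then $\pd_{P/(f)}R<\infty$.
\end{lemma}

\begin{proof}
Set $A=P/(f)$ and let $k$ be the residue field. The homology of $A\lot_Pk$ is $k$ in degrees $0$ and $1$ and zero elsewhere. Truncation therefore gives an exact triangle in $\D(A)$:
\[
\Sigma k\longrightarrow A\lot_Pk\longrightarrow k\longrightarrow\Sigma^2k .
\]
For $X\in\D(R)$, applying $X\lot_A-$ gives an exact sequence, natural in $X$:
\begin{equation}\label{e:les}
\Tor^P_n(X,k)\xrightarrow{\ \alpha\ }\Tor^A_n(X,k)\xrightarrow{\ \chi\ }\Tor^A_{n-2}(X,k).
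\end{equation}

First take $X=M$. Since $f$ is a nonzerodivisor on $N$, we have $M\simeq N\lot_PA$, so the composite
\[
N\lot_Pk\longrightarrow M\lot_Pk\longrightarrow M\lot_Ak
\]
is an isomorphism. The second map induces $\alpha$. Hence $\alpha$ is surjective, and $\chi=0$ on $\Tor^A_*(M,k)$.

The objects $X\in\D(R)$ for which some power of $\chi$ kills $\Tor^A_*(X,k)$ form a thick subcategory. Indeed, closure under shifts and summands is clear, and if $\chi^r$ and $\chi^s$ vanish for the outer terms of an exact triangle, then $\chi^{r+s}$ vanishes for the middle term. By Fact \ref{f:HN}, some power $\chi^s$ therefore kills $\Tor^A_*(K^R,k)$.

On the other hand, $K^R$ is small over $P$ because $R$ is. So \eqref{e:les} shows that $\chi$, and hence $\chi^s$, is injective on $\Tor^A_n(K^R,k)$ for $n\gg0$. Thus $\Tor^A_n(K^R,k)=0$ for $n\gg0$.

Finally, write $K^R=R\otimes_AK$, where $K$ is a Koszul complex on elements of the maximal ideal of $A$. The differential of $K\otimes_Ak$ is zero, so $R\lot_Ak$ is a direct summand of $R\lot_A(K\otimes_Ak)\simeq K^R\lot_Ak$. Therefore $\Tor^A_n(R,k)=0$ for $n\gg0$.
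\end{proof}

\section{Main result}\label{s:main}

Fix a local ring $R$ and a minimal Cohen presentation $\widehat R=Q/I$. Thus $(Q,\m,k)$ is a complete regular local ring and $I\subseteq\m^2$. Set $e=\dim Q$ and $h=\height I$. If $I\neq0$, let $d$ be the least $\m$-adic order of an element of $I$; then $R$ is equipresented precisely when $I\cap\m^{d+1}=\m I$.

\begin{definition}
An \emph{arc} is a module-finite $Q$-algebra $V$ that is a discrete valuation ring. It is \emph{smooth} if $Q\to V$ is surjective. A \emph{test system} for $R$ consists of a $Q$-regular sequence $f_1,\dots,f_h$ in $I$ and arcs $V_1,\dots,V_h$ such that
\[
(f_1,\dots,f_{i-1})V_i=0\quad\text{and}\quad f_iV_i=IV_i\neq0\qquad\text{for }1\leqslant i\leqslant h .
\]
Its \emph{test modules} are $V_1/IV_1,\dots,V_h/IV_h$.
\end{definition}

If $V$ is an arc with $IV\neq0$, then $V/IV$ is a nonzero $\widehat R$-module of finite length. It therefore has finite length over $R$ and is its own completion. If $V$ is also smooth, then $V/IV$ is an artinian hypersurface quotient of $\widehat R$, and hence of $R$.

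\begin{lemma}\label{l:avoid}
Let $f_1,\dots,f_{i-1}$ be a $Q$-regular sequence, $J\subseteq\m$ an ideal of height at least $i$, and $V$ an arc with $JV\neq0$. There is $f_i\in J$ such that $f_1,\dots,f_i$ is regular and $f_iV=JV$.
\end{lemma}

\begin{proof}
The associated primes of $Q/(f_1,\dots,f_{i-1})$ have height $i-1$, so none contains $J$. The elements of $J$ that do not generate $JV$ form an ideal strictly smaller than $J$. Now use prime avoidance, which allows one of the avoided ideals to be non-prime.
\end{proof}

\begin{lemma}\label{l:exists}
Every local ring has a test system.
\end{lemma}

\begin{proof}
Suppose that $i\leqslant h$ and that $f_j,V_j$ have been chosen for $j<i$. Since $\height I\geqslant i$, there is a system of parameters $f_1,\dots,f_{i-1},g,y_{i+1},\dots,y_e$ of $Q$ with $g\in I$. Let $\p$ be a minimal prime of the ideal generated by these elements with $g$ omitted. Then $Q/\p$ is a complete local domain of dimension one, and $g\notin\p$. Its normalization $V_i$ is local and module-finite over it \cite[Theorem 4.3.4]{HS}, and so is an arc. By construction $(f_1,\dots,f_{i-1})V_i=0$ and $IV_i\neq0$. Lemma \ref{l:avoid} with $J=I$ supplies $f_i$.
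\end{proof}

Smooth arcs are needed only for the assertions about hypersurface quotients.

\begin{notation}
Suppose $I\neq0$. For $g\in\m^d$, view its class $g^*\in\m^d/\m^{d+1}$ as a form of degree $d$ on the dual space of $\m/\m^2$. Given a nonzero vector $a$ in that space, choose a regular system of parameters $t,y_2,\dots,y_e$ whose linear forms take the values $1,0,\dots,0$ at $a$. Then $V_a=Q/(y_2,\dots,y_e)$ is a smooth arc with uniformizer $t$, and
\begin{equation}\label{e:eval}
g\equiv g^*(a)\,t^d\pmod{\m^{d+1}V_a}\qquad\text{for all }g\in\m^d .
\end{equation}
\end{notation}

\begin{lemma}\label{l:smooth}
If $R$ is equipresented and $k$ is infinite, then $R$ has a test system whose arcs are smooth.
\end{lemma}

\begin{proof}
We may assume $I\neq0$. The map $g\mapsto g^*$ identifies $I/\m I$ with a space of forms of degree $d$, which has dimension at least $h$ by Krull's height theorem. Since $k$ is infinite, no nonzero form vanishes everywhere, so evaluations at vectors span the dual of $I/\m I$. Choose $a_1,\dots,a_h$ giving linearly independent evaluations, and write $V_i=V_{a_i}=Q/\p_i$. By \eqref{e:eval}, the natural map
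\[
I\longrightarrow\m^dV_1\oplus\dots\oplus\m^dV_h
\]
is surjective after tensoring with $k$. It is therefore surjective, by Nakayama's lemma. In particular, the ideal $J_i=I\cap\p_{i+1}\cap\dots\cap\p_h$ satisfies $J_iV_i=IV_i=\m^dV_i$.

Moreover $\height J_i\geqslant i$, because $I$ has height $h$ and, when $i<h$, each $\p_j$ has height $e-1\geqslant h-1\geqslant i$. Lemma \ref{l:avoid} now yields, one element at a time, a regular sequence $f_1,\dots,f_h$ with $f_i\in J_i$ and $f_iV_i=IV_i$. As $f_i\in\p_j$ for $j>i$, this is a test system.
\end{proof}

\begin{theorem}\label{t:main}
If the test modules of some test system for $R$ are all proxy small, then $R$ is a complete intersection.
\end{theorem}

\begin{proof}
The test modules are proxy small over $\widehat R$ by Fact \ref{f:completion}. Set $Q_i=Q/(f_1,\dots,f_i)$. We claim that $\pd_{Q_i}\widehat R<\infty$ for $0\leqslant i\leqslant h$. This holds for $i=0$ since $Q$ is regular, and the step from $i-1$ to $i$ is Lemma \ref{l:key} with $P=Q_{i-1}$, $N=V_i$ and $f=f_i$.

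Thus the ideal $IQ_h$ has a finite free resolution over $Q_h$. It consists of zerodivisors, because a regular sequence in $I$ has length at most $h$. A nonzero ideal with a finite free resolution contains a nonzerodivisor \cite[Corollary 1.4.7]{BH}, so $IQ_h=0$. That is, $I=(f_1,\dots,f_h)$.
\end{proof}

\begin{corollary}\label{c:main}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{t:intro} are equivalent for every local ring $R$. If $R$ is equipresented and $k$ is infinite, they are equivalent to {\rm(4)}.
\end{corollary}

\begin{proof}
Assume (1) and let $M$ be a finitely generated $R$-module. Then $\widehat M$ is small over $Q$, hence proxy small over $\widehat R$ by Lemma \ref{l:ascent}. So (2) holds by Fact \ref{f:completion}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are trivial. Theorem \ref{t:main} gives (3)$\Rightarrow$(1) by Lemma \ref{l:exists}, and under the extra hypotheses it gives (4)$\Rightarrow$(1) by Lemma \ref{l:smooth}.
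\end{proof}

We turn to the other form of the theorem in \cite{BGP}. There $\V_R(R)\subseteq I/\m I$ consists of zero and the classes of those $f\in I$ with $\pd_{Q/(f)}\widehat R=\infty$, and $R$ is said to have \emph{large enough cohomological support} if
\[
\dim_k\bigl((I\cap\m^{d+1})/\m I\bigr)<\dim_k\operatorname{span}\V_R(R).
\]
We need nothing about $\V_R(R)$ beyond this definition.

\begin{corollary}\label{c:large}
If $R$ has large enough cohomological support, then some $R$-module of finite length is not proxy small. If $k$ is infinite, it can be taken to be an artinian hypersurface quotient of $R$.
\end{corollary}

\begin{proof}
The inequality shows that $\V_R(R)$ is not contained in $(I\cap\m^{d+1})/\m I$. So there is $f\in I$ of order $d$ with $\pd_{Q/(f)}\widehat R=\infty$. As $f\notin\m I$, if $R$ were a complete intersection then $I/(f)$ would be generated by a $Q/(f)$-regular sequence, and this projective dimension would be finite. The first assertion thus follows from Corollary \ref{c:main}.

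If $k$ is infinite, choose $a$ with $f^*(a)\neq0$. Then $fV_a=\m^dV_a=IV_a$ by \eqref{e:eval}. Lemma \ref{l:key} with $P=Q$ and $N=V_a$ shows that $V_a/IV_a$ is not proxy small over $\widehat R$, and hence not over $R$.
\end{proof}

A module $M$ has \emph{finite quasi-projective dimension} \cite{GJT} if there is a bounded complex of projective modules whose homology modules have the form $M^{r_i}$, with the integers $r_i\geqslant0$ not all zero. A module of finite length with this property is proxy small \cite[Proposition 3.11]{GJT}. Corollary \ref{c:main} therefore answers \cite[Question 3.12]{GJT}.

\begin{corollary}\label{c:qpd}
A local ring whose modules of finite length all have finite quasi-projective dimension is a complete intersection. \qed
\end{corollary}

\section{Examples}\label{s:examples}

The first example shows that the equipresented hypothesis cannot be dropped from condition (4) of Theorem \ref{t:intro}, even over an algebraically closed field.

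\begin{example}\label{e:counter}
Let $k$ be any field, and set
\[
Q=k[[x,y,z]],\qquad q=x^2+y^3+z^5,\qquad P=Q/(x,y)^6,\qquad R=P/(q).
\]
The only associated prime of $P$ is $(x,y)$, so $q$ and $z$ are nonzerodivisors on $P$. Since $P/(z)$ is not Gorenstein, neither is $R$. In particular, $R$ is not a complete intersection. We claim that every artinian hypersurface quotient $S$ of $R$ is proxy small.

Write $T_i=k[t]/(t^i)$, so that $S\cong T_j$ as $k$-algebras for some $j\geqslant1$. Lift $Q\to S$ to a surjection $Q\to k[[t]]$. At least one of $x,y,z$ has order one in $k[[t]]$. If $x$ does, then $q$ has order $2$. If $y$ does and $x$ does not, then $q$ has order $3$. In the remaining case $q$ has order $4$ or $5$. As $q$ vanishes in $S$, we get $j\leqslant5$. Hence $T_{j+1}$ is a $P$-module, and there is an exact sequence of $P$-modules
\[
0\longrightarrow T_j\xrightarrow{\ u\mapsto(tu,u)\ }T_{j+1}\oplus T_{j-1}\xrightarrow{\ (v,w)\mapsto v-tw\ }T_j\longrightarrow0 .
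\]
So $\thick_PS$ contains $T_{j+1}$, and with it $k\cong\ker(T_{j+1}\to T_j)$. It then contains $K^P$, whose homology is a finite dimensional $k$-vector space. Thus $S$ is proxy small over $P$, and over $R$ by Lemma \ref{l:ascent}.
\end{example}

An arc that is not smooth provides a module over this ring that fails to be proxy small.

\begin{example}
Keep $R=Q/I$ as in Example \ref{e:counter}. The ring $Q/(q)$ is free over $k[[x,y]]$, so base change of a finite free resolution of $k[[x,y]]/(x,y)^6$ gives $\pd_{Q/(q)}R<\infty$. Over the one-dimensional ring $Q/(q,y^6)$, however, $R$ has infinite projective dimension. Otherwise $I/(q,y^6)$ would be free, hence principal, and $R$ would be a complete intersection.

Consider the arc $V=k[[t]]$ given by $(x,y,z)\mapsto(t^3,-t^2,0)$. Then $qV=0$ and $IV=y^6V=t^{12}V$. By Lemma \ref{l:key}, applied to $Q/(q)\to R$ with $f=y^6$ and $N=V$, the $R$-module $k[t]/(t^{12})$ is not proxy small.
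\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and D.~A.~Buchsbaum, \emph{Homological dimension in local rings}, Trans. Amer. Math. Soc. \textbf{85} (1957), 390--405.

\bibitem{ADS} M.~Auslander, S.~Ding and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{BGP} B.~Briggs, E.~Grifo and J.~Pollitz, \emph{Constructing non-proxy small test modules for the complete intersection property}, Nagoya Math. J. \textbf{246} (2022), 412--429; arXiv:2009.11800.

\bibitem{BILP} B.~Briggs, S.~B.~Iyengar, J.~C.~Letz and J.~Pollitz, \emph{Locally complete intersection maps and the proxy small property}, Int. Math. Res. Not. IMRN (2022); arXiv:2007.08562.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CHY} H.~Chen, J.~Hu and X.~Yang, \emph{Quasi-projective dimensions of complexes over rings}, arXiv:2604.09279.

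\bibitem{DGI} W.~Dwyer, J.~P.~C.~Greenlees and S.~Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. \textbf{81} (2006), 383--432.

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{GJT} M.~Gheibi, D.~A.~Jorgensen and R.~Takahashi, \emph{Quasi-projective dimension}, Pacific J. Math. \textbf{312} (2021), 113--147.

\bibitem{G} T.~H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{H} M.~J.~Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. 117, Cambridge University Press, 1987, 73--96.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

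\bibitem{KS} N.~KC and A.~J.~Soto Levins, \emph{On liftings of modules of finite projective dimension}, arXiv:2404.17572.

\bibitem{Letz} J.~C.~Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021), 165--182; arXiv:1906.06104.

\bibitem{N} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Pol} J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.

\bibitem{Pol2} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

\bibitem{Serre} J.-P.~Serre, \emph{Sur la dimension homologique des anneaux et des modules noeth\'eriens}, Proceedings of the International Symposium on Algebraic Number Theory (Tokyo and Nikko, 1955), Science Council of Japan, 1956, 175--189.

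\end{thebibliography}

\end{document}
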